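\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fnorm}[1]{\left\|#1\right\|_{F}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\expec}[1]{\mathbf{E}\left[#1\right]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}
\newcommand{\bb}{\boldsymbol{b}}  \newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ee}{\boldsymbol{e}}  \newcommand{\gv}{\boldsymbol{g}}
\newcommand{\kk}{\boldsymbol{k}}  \newcommand{\qq}{\boldsymbol{q}}
\newcommand{\sv}{\boldsymbol{s}}  \newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}  \newcommand{\ww}{\boldsymbol{w}}
\newcommand{\xx}{\boldsymbol{x}}  \newcommand{\yy}{\boldsymbol{y}}
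\newcommand{\zz}{\boldsymbol{z}}  \newcommand{\xv}{\boldsymbol{\xi}}
\newcommand{\lv}{\boldsymbol{\ell}} \newcommand{\zero}{\boldsymbol{0}}
\newcommand{\KK}{\boldsymbol{K}}  \newcommand{\PP}{\boldsymbol{P}}
\newcommand{\QQ}{\boldsymbol{Q}}  \newcommand{\ZZ}{\boldsymbol{Z}}

\begin{document}

\title{An Optimal Smoothed Bound on Renegar's Condition Number\\
for Conic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant, the best smoothed tail bound on
Renegar's condition number that holds for all conic programs.
Let $A$ be $n$-by-$d$ with $n\ge d$, and let $(A,\bb,\cc)$ be a Gaussian
perturbation, of variance $\sigma^2\le 1/(nd)$, of data of Frobenius norm at
most~$1$. For arbitrary closed convex cones, we prove that with probability at
least $1-\delta$,
\[
  C(A,\bb,\cc)=O\left(\frac{\sqrt d+n^{1/4}}{\delta\sigma}\right),
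\]
and that the numerator has the optimal order for every $n$ and $d$.
For linear programs it may also be replaced by $\sqrt{d\ln(en/d)}$.
The previous bound, due to Dunagan, Spielman and Teng, was
$n^2d^{1.5}/(\delta\sigma^2)$ times a squared logarithm, and applied to linear
programs only.
\end{abstract}

\section{Introduction}\label{sec:intro}

Smoothed analysis~\cite{ST} asks how an algorithm behaves when an adversary
chooses the input and a little random noise is then added. For interior point
methods the question leads to Renegar's condition number, whose logarithm
controls the number of iterations. Dunagan, Spielman and Teng~\cite{DST} proved
that a perturbed linear program probably has a condition number polynomial in
its dimensions and in $1/\sigma$. They also suggested that their result might
extend to semidefinite and other convex programs.

In this paper we carry out that extension, for all closed convex cones, and
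find the correct polynomial. For an $n$-by-$n$ constraint matrix, the bound
that holds with probability $1-\delta$ drops from
\[
  O\left(\frac{n^{3.5}}{\delta\sigma^2}\log^2\frac{n}{\delta\sigma}\right)
  \qquad\text{to}\qquad
  O\left(\frac{\sqrt n}{\delta\sigma}\right).
\]
The second expression is already attained by systems of linear equations.

\subsection{Linear and Conic Programs}

Let $\PP\subseteq\R^d$ and $\KK\subseteq\R^n$ be closed convex cones, with dual
cones $\PP^*$ and $\KK^*$. An $n$-by-$d$ matrix $A$ and vectors $\bb\in\R^n$
and $\cc\in\R^d$ specify the primal and dual programs
\begin{equation}\label{eqn:conic}
\begin{aligned}
 &\max\ \cc^T\xx &&\text{s.t. } \bb-A\xx\in\KK,\ \xx\in\PP,\\
 &\min\ \bb^T\yy &&\text{s.t. } A^T\yy-\cc\in\PP^*,\ \yy\in\KK^*.
\end{aligned}
\end{equation}
When $\KK$ is not a subspace, we also consider the homogeneous pair
\begin{equation}\label{eqn:homog}
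 \text{find $\xx\ne\zero$ s.t. } -A\xx\in\KK,
 \qquad
 \text{find $\yy\ne\zero$ s.t. } A^T\yy=\zero,\ \yy\in\KK^*.
\end{equation}
A \emph{sign cone} is a product of copies of $\R$, $\R_+$, $-\R_+$ and $\{0\}$.
Programs whose cones are sign cones are \emph{linear programs}. The four
canonical forms of~\cite{DST} are \eqref{eqn:conic} with $(\PP,\KK)$ equal to
$(\R^d,\R^n_+)$, $(\R^d_+,\R^n_+)$ or $(\R^d_+,\{\zero\})$, and
\eqref{eqn:homog} with $\KK=\R^n_+$.

\subsection{Renegar's Condition Number}

We use Renegar's definition~\cite{RenegarA,RenegarB} with the Frobenius norm,
as in~\cite{DST}.

\begin{definition}[Condition number]
A pair $(A,\bb)$ is \emph{ill-posed} if it lies on the boundary of the set of
pairs whose primal program is feasible. Let $\rho_P(A,\bb)$ be the Frobenius
distance from $(A,\bb)$ to the ill-posed pairs, and define $\rho_D(A,\cc)$ in
the same way from the dual program. Then
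\[
 C(A,\bb,\cc)=\max\left\{\frac{\fnorm{A,\bb}}{\rho_P(A,\bb)},\
                         \frac{\fnorm{A,\cc}}{\rho_D(A,\cc)}\right\}.
\]
For form~\eqref{eqn:homog}, the vectors $\bb$ and $\cc$ are omitted.
\end{definition}

\subsection{Smoothed Bounds on the Condition Number: Our Results}

Call $(A,\bb,\cc)$ a \emph{$\sigma$-smoothed input} if
$0<\sigma\le1/\sqrt{nd}$ and it arises by adding independent $N(0,\sigma^2)$
variables to the entries of a fixed $(\bar A,\bar\bb,\bar\cc)$ with
$\fnorm{\bar A,\bar\bb,\bar\cc}\le1$. The main theorem of~\cite{DST} states
that, for such inputs and each of the four canonical forms,
\[
 \prob{C>\frac{2^{13}(n+1)^2(d+1)^{1.5}}{\delta\sigma^2}
   \log^2\frac{2^{10}(n+1)^2(d+1)^{1.5}}{\delta\sigma^2}}<\delta,
\]
and that $\expec{\log C}\le15+4.5\log(nd/\sigma)$.

We do not assume $n\ge d$. Put $m=\min(n,d)$, $M=\max(n,d)$, and
\[
  \kappa(n,d)=\sqrt m+M^{1/4},\qquad \lambda(n,d)=\sqrt{m\ln(eM/m)}.
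\]
The following theorem, proved in Section~\ref{sec:combine}, is our main result.

\begin{theorem}[Smoothed bound on the condition number]\label{thm:main}
For every program of form \eqref{eqn:conic} or \eqref{eqn:homog}, every
$\sigma$-smoothed input and every $\delta>0$,
\[
 \prob{C(A,\bb,\cc)\ge\frac{\Lambda}{\delta\sigma}}\le\delta
 \qquad\text{and}\qquad
 \expec{\log C(A,\bb,\cc)}\le\log\frac{e\Lambda}{\sigma},
\]
where $\Lambda=2^{25}\kappa(n,d)$. For linear programs, both inequalities also
hold with $\Lambda=2^{14}\lambda(n,d)$.
\end{theorem}

For example, a linear program with $n\ge d$ satisfies
\[
 \expec{\log C}\le 16+\log\frac1\sigma+\frac12\log d
   +\frac12\log\ln\frac{en}{d}.
\]

To discuss optimality, fix the cones in \eqref{eqn:conic} and let
$\Gamma(\PP,\KK)$ be the least $\Lambda$ for which the tail bound of
Theorem~\ref{thm:main} always holds. That is, $\Gamma(\PP,\KK)$ is the supremum
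of $\sigma t\,\prob{C\ge t}$ over all $t>0$, all $\sigma$ and all
$\sigma$-smoothed inputs.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are absolute constants $c,\gamma>0$ for which the following hold.
\begin{itemize}
\item[(a)] For all $n$ and $d$, some pair of cones has
 $\Gamma\ge c\,\kappa(n,d)$, and some pair of sign cones has
 $\Gamma\ge c\sqrt m$.
\item[(b)] For all $n\ge7$ and all $d$,
 $\Gamma(\R^d_+,\R^n_+)\ge c\sqrt{\ln n}$.
\item[(c)] For infinitely many pairs $n>d$,
 $\Gamma(\R^d,\R^n_+)\ge c\,n^{\gamma}$.
\end{itemize}
\end{theorem}

So, up to a constant factor, the tail bound of Theorem~\ref{thm:main} is
optimal for conic programs of every size. It is optimal for linear programs
when $M\le m^2$, and also when $m$ is fixed. If only the four canonical forms
are allowed, part~(c) shows that a power of the dimension is still needed, but
we do not determine which power.

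Theorem~\ref{thm:main} also yields smoothed iteration bounds beyond linear
programming. For a self-scaled cone with barrier parameter $\nu$, the algorithm
of~\cite{VRPH} decides \eqref{eqn:homog} in $O(\sqrt\nu\log(\nu C))$
iterations. For second-order and semidefinite cones, its expected number of
iterations on a $\sigma$-smoothed input is therefore
$O(\sqrt\nu\log(nd/\sigma))$. For linear programs, this order of iteration
count already follows from~\cite{DST}.

\subsection{Organization of the Paper}

Section~\ref{sec:distance} reduces all the primal and dual condition numbers to
one estimate, Lemma~\ref{lem:tube}, and develops the tool for proving it. The
idea is to reveal the noise matrix $G$ except for its action $G\vv$ on one
direction $\vv$. If the program is nearly ill-posed, then $G\vv$ must land near
the boundary of a convex set. The probability of this depends on $G^T\yy$,
where $\yy$ is an approximate dual solution.

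Section~\ref{sec:lp} treats linear programs, where $\yy$ can be chosen sparse,
so that $G^T\yy$ is short. Section~\ref{sec:cones} treats arbitrary cones.
There $G^T\yy$ may be long, but we show that it is then close in direction to a
vector that does not depend on $G$. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:combine} and Theorem~\ref{thm:lower} in
Section~\ref{sec:lower}. Section~\ref{sec:open} lists open problems, and the
appendix states the known Gaussian estimates that we use.

\subsection{Prior Smoothed Analyses of Condition Numbers}

The idea of conditioning on part of the noise, so that the rest must fall near
a convex boundary, comes from Blum and Dunagan~\cite{BD} and from~\cite{DST}.
The latter paper leaves one row, or the mean of the rows, unrevealed, and
applies a theorem of Ball~\cite{Ball}. Its factor $\sigma^{-2}$ arises from
bounding the distance to ill-posedness by a product of two small quantities.
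Its journal version~\cite{DSTj} gives $\expec{\log C}=O(\log(nd/\sigma))$ for
all $\sigma\le1$. B\"urgisser and Amelunxen~\cite{BA} followed the same
strategy for the related GCC condition number and perturbations on spheres.
Their tail bound for infeasible systems likewise contains $\sigma^{-2}$, a
logarithm, and powers of both dimensions.

For a Gaussian perturbation of a $d$-by-$d$ matrix, Sankar, Spielman and
Teng~\cite{SST} proved that the least singular value is at most $\epsilon$ with
probability $O(\sqrt d\,\epsilon/\sigma)$. Up to the constant, this is the case
$\PP=\R^d$, $\KK=\{\zero\}$, $n=d$ of Lemma~\ref{lem:tube}. We borrow from them
the device of testing the matrix on an independent random direction. Our
Lemma~\ref{lem:offset} is a weighted version of an argument of
Nazarov~\cite{Nazarov}; see~\cite{CCK} for an exposition of that argument.

\subsection{Prior Average-Case Analyses of Condition Numbers}

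More is known for centered Gaussian matrices. B\"urgisser, Cucker and
Lotz~\cite{BCL} showed that the expected logarithm of the GCC condition number
is $O(\log d)$. For any regular cone, Amelunxen and
B\"urgisser~\cite{AB,Amelunxen} showed that the Grassmann condition number
exceeds $t>n^{3/2}$ with probability less than $6\sqrt{d(n-d)}/t$, with better
bounds for special cones. Amelunxen and Lotz~\cite{AL} studied the two-cone
feasibility problem used below. These results rely on the rotational invariance
of the input, which a smoothed input lacks. We know of no earlier smoothed
bound on Renegar's condition number for general cones.

\subsection{Notation and Basic Geometric Definitions}

Bold lower case letters are vectors and bold capitals are convex sets. We write
$\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm of a
matrix, and $\dist$ for the corresponding distance. Lipschitz constants of
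functions of a matrix refer to the Frobenius norm. For $\sv\ne\zero$, we put
$\hat\sv=\sv/\norm{\sv}$. The relative interior of $\KK$ is $\ri\KK$, and its
polar is
\[
 \KK^\circ=-\KK^*=\{\yy:\yy^T\kk\le0\text{ for all }\kk\in\KK\}.
\]
A vector or matrix is \emph{standard Gaussian} if its entries are independent
$N(0,1)$ variables, whose density we call $\varphi$. The logarithm $\log$ is
binary.

\section{Distance to Ill-Posedness}\label{sec:distance}

Following~\cite{AL}, we work with the matrices for which a homogeneous system
and its alternative are both solvable.

\begin{definition}[Doubly feasible matrices]\label{def:sigma}
For closed convex cones $\PP\subseteq\R^d$ and $\KK\subseteq\R^n$, let
$\Sigma(\PP,\KK)$ be the set of $n$-by-$d$ matrices $A$ for which there are
unit vectors $\xx$ and $\yy$ with
\[
 \xx\in\PP,\quad A\xx\in\KK,\qquad \yy\in\KK^\circ,\quad -A^T\yy\in\PP^\circ.
\]
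We say that such a pair $(\xx,\yy)$ \emph{certifies} $A$.
\end{definition}

We will see in Section~\ref{sec:combine} that every ill-posed input lies in a
set of this kind. This section and the next two prove the following estimate,
which restricts neither $\bar A$ nor $\sigma$.

\begin{lemma}[Double feasibility is likely far away]\label{lem:tube}
Let $A=\bar A+\sigma G$, where $\bar A$ is any $n$-by-$d$ matrix, $\sigma>0$,
and $G$ is standard Gaussian. For every $\epsilon>0$, the probability that
$\dist(A,\Sigma(\PP,\KK))\le\epsilon$ is at most
\begin{itemize}
\item[(a)] $720\,\lambda(n,d)\,\epsilon/\sigma$, if $\PP$ and $\KK$ are sign
cones;
\item[(b)] $10^6\,\kappa(n,d)\,\epsilon/\sigma$, for all closed convex cones
$\PP$ and $\KK$.
\end{itemize}
\end{lemma}

The set $\Sigma(\PP,\KK)$ is closed and invariant under positive scaling.
Moreover, $A\in\Sigma(\PP,\KK)$ if and only if
$-A^T\in\Sigma(\KK^\circ,\PP^\circ)$, and polars of sign cones are sign cones.
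So, \emph{until the end of Section~\ref{sec:cones}, we assume $\sigma=1$ and
$n\ge d$}. We fix $\bar A$, $\PP$, $\KK$ and $\epsilon$, and assume
$\epsilon\le1$, since otherwise there is nothing to prove.

\subsection{Witnesses and convex slices}

We absorb the fixed data into the closed convex cone
\[
 \ZZ=\{(\zz,\ww)\in\R^d\times\R^n:\ \zz\in\PP,\ \bar A\zz+\ww\in\KK\}.
\]

\begin{definition}[Witness]
A pair of unit vectors $(\xx,\yy)$ is a \emph{witness} for $G$ if
\begin{align}
 &\norm{\ww-G\xx}\le\epsilon
   &&\text{for some $\ww$ with $(\xx,\ww)\in\ZZ$, and}\label{eqn:w1}\\
 &\yy^T(\ww-G\zz)\le\epsilon\norm{\zz}
   &&\text{for all $(\zz,\ww)\in\ZZ$.}\label{eqn:w2}
\end{align}
\end{definition}

The events below assert the existence of unit vectors satisfying closed
conditions. They are therefore closed sets, and hence measurable.

\begin{lemma}[Nearby certificates are witnesses]\label{lem:witness}
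If $(\xx,\yy)$ certifies $A_0$ and $\norm{\bar A+G-A_0}\le\epsilon$, then
$(\xx,\yy)$ is a witness for $G$.
\end{lemma}
\begin{proof}
Let $G_0=A_0-\bar A$, so that $\norm{G-G_0}\le\epsilon$. Then \eqref{eqn:w1}
holds with $\ww=G_0\xx$. For $(\zz,\ww)\in\ZZ$ we have
$\yy^T(\bar A\zz+\ww)\le0$ and $-\yy^TA_0\zz\le0$. Adding these gives
$\yy^T(\ww-G_0\zz)\le0$, which implies \eqref{eqn:w2}.
\end{proof}

\begin{definition}[Critical point]
A point $\gv\in\R^n$ is \emph{$\eta$-critical} for a convex set $\QQ$, with
unit \emph{normal} $\yy$, if $\dist(\gv,\QQ)\le\eta$ and
$\yy^T(\qq-\gv)\le\eta$ for all $\qq\in\QQ$.
\end{definition}

Such a point is within distance $\eta$ of the boundary of $\QQ$, because it is
within distance $\eta$ of $\QQ$ and $\gv+t\yy\notin\QQ$ for $t>\eta$.

For a fixed unit vector $\vv\in\R^d$, write
\[
 G=G'+\gv\vv^T,\qquad\text{where } \gv=G\vv \text{ and } G'=G(I-\vv\vv^T).
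\]
Then $\gv$ is standard Gaussian and independent of $G'$.

\begin{lemma}[A witness makes a slice critical]\label{lem:slice}
For $\tau>0$, define the convex set
\[
 \QQ=\{\ww-G'\zz:\ (\zz,\ww)\in\ZZ,\ \vv^T\zz=1,\ \norm{\zz}\le1/\tau\},
\]
which does not depend on $\gv$. If $(\xx,\yy)$ is a witness for $G$ and
$\vv^T\xx\ge\tau$, then $\gv$ is $(\epsilon/\tau)$-critical for $\QQ$ with
normal $\yy$.
\end{lemma}
\begin{proof}
If $\vv^T\zz=1$ and $\qq=\ww-G'\zz$, then $\qq-\gv=\ww-G\zz$. So
\eqref{eqn:w2} gives $\yy^T(\qq-\gv)\le\epsilon/\tau$ for all $\qq\in\QQ$.
Dividing the pair $(\xx,\ww)$ of \eqref{eqn:w1} by $\vv^T\xx$ produces a point
of $\QQ$ within distance $\epsilon/\tau$ of $\gv$.
\end{proof}

The constraint $\norm{\zz}\le1/\tau$ is what allows feasible and infeasible
programs to be treated together. Note also that the normal $\yy$ is the same
for every $\vv$.

\subsection{Boundaries with small offset}

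By Ball's theorem (Fact~\ref{fact:ball}), a standard Gaussian vector is
$\eta$-critical with probability $O(\eta n^{1/4})$. The dimension disappears
from this bound if we control the offset $\yy^T\gv$.

\begin{lemma}[Critical points with small offset are unlikely]\label{lem:offset}
Let $\QQ\subseteq\R^n$ be convex, let $\eta,\ell>0$, and let
$H:\R^n\to[0,\infty)$ be $\ell$-Lipschitz. The probability that a standard
Gaussian $\gv$ is $\eta$-critical for $\QQ$ with a normal satisfying
$\yy^T\gv\le H(\gv)$ is at most
\[
  6\eta\left(\expec{H(\gv)}+2\ell+2\right).
\]
\end{lemma}
\begin{proof}
We may assume that $\QQ$ is non-empty and $\eta<1/4$. For a constant $h\ge0$,
let $E_h$ be the event that $\gv$ is $\eta$-critical with a normal satisfying
$\yy^T\gv\le h$. For a Borel set $B$, let $B^+$ be the set of points at
distance less than $1$ from $B$. We first prove
\begin{equation}\label{eqn:local}
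 \prob{E_h\text{ and }\gv\in B}\le2\eta(h+2)\,\prob{\gv\in B^+}.
\end{equation}

Let $\beta(\yy)=\sup_{\qq\in\QQ}\yy^T\qq$, and let $Y$ be the set of unit
vectors with $\beta(\yy)\le h+\eta$. The normal in the event $E_h$ belongs to
$Y$, so we may assume that $Y$ is non-empty. Put
\[
 \psi(\gv)=\sup_{\yy\in Y}\left(\yy^T\gv-\beta(\yy)\right).
\]
We always have $\psi(\gv)\le\dist(\gv,\QQ)$, and on $E_h$ the normal shows
that $\psi(\gv)\ge-\eta$. Thus $E_h$ implies $|\psi(\gv)|\le\eta$.

Choose $\yy_1,\yy_2,\ldots\in Y$ so that the points $(\yy_i,\beta(\yy_i))$ are
dense in the graph of $\beta$ over $Y$. The functions
$\psi_k(\gv)=\max_{i\le k}(\yy_i^T\gv-\beta(\yy_i))$ increase to $\psi$. By
Fatou's lemma, \eqref{eqn:local} will follow once we show, for all $k$ and all
$\eta'\in(\eta,1/4)$, that
\begin{equation}\label{eqn:finite}
 \prob{|\psi_k(\gv)|\le\eta'\text{ and }\gv\in B}
   \le2\eta'(h+2)\,\prob{\gv\in B^+}.
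\end{equation}

Partition $\R^n$ into regions $R_1,\ldots,R_k$ according to the least index
attaining the maximum in $\psi_k$. Adding $r\yy_i$ to $\gv$, with $r\ge0$,
raises the $i$th term by $r$ and every other term by at most $r$. Hence $R_i$
is closed under this operation. Fix $i$ and the component $\gv^\perp$ of $\gv$
orthogonal to $\yy_i$, and set
\begin{align*}
 I&=\{t:\ \gv^\perp+t\yy_i\in R_i\cap B,\ |t-\beta(\yy_i)|\le\eta'\},\\
 J&=\{t:\ \gv^\perp+t\yy_i\in R_i\cap B^+\}.
\end{align*}
If $t\in I$, then $[t,t+1)\subseteq J$ and $t\le h+1/2$. Therefore
\[
 \int_J\varphi\ \ge\ \varphi(t)\int_0^1e^{-tr-r^2/2}\,dr
   \ \ge\ \varphi(t)\int_0^1e^{-(h+1)r}\,dr\ \ge\ \frac{\varphi(t)}{h+2}.
\]
As $I$ has measure at most $2\eta'$, we obtain
$\int_I\varphi\le2\eta'(h+2)\int_J\varphi$. Averaging over $\gv^\perp$ and
summing over $i$ proves \eqref{eqn:finite}, and so \eqref{eqn:local}.

Now apply \eqref{eqn:local}, for each integer $j\ge1$, with $h=j\ell$ and
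$B_j=\{\gv:(j-1)\ell\le H(\gv)<j\ell\}$. On $B_j^+$ we have
$(j-2)\ell<H<(j+1)\ell$. So each $\gv$ lies in $B_j^+$ for at most three
values of $j$, and these satisfy $j\ell\le H(\gv)+2\ell$. The probability in
the lemma is thus at most
\[
 \sum_{j\ge1}2\eta(j\ell+2)\,\prob{\gv\in B_j^+}
   \le6\eta\,\expec{H(\gv)+2\ell+2}.\qedhere
\]
\end{proof}

\subsection{Slicing in a random direction}

To combine the last two lemmas we need a direction that correlates with $\xx$
but not too much with $G^T\yy$. We choose it at random.

\begin{definition}[Tame witness]
Let $a,p>0$ and $T\ge0$. A witness $(\xx,\yy)$ for $G$ is
\emph{$(a,p,T)$-tame} if a standard Gaussian $\xv\in\R^d$ satisfies
\[
 \xv^T\xx\ge a\quad\text{and}\quad\xv^TG^T\yy\le2T
\]
with probability at least $p$, where $G$, $\xx$ and $\yy$ are held fixed.
\end{definition}

\begin{lemma}[Tame witnesses are unlikely]\label{lem:tame}
Let $T$ be a non-negative $L$-Lipschitz function of $G$, where $L>0$. Then
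\[
 \prob{\text{$G$ has an $(a,p,T(G))$-tame witness}}
  \le\frac{12\epsilon}{ap}\left(\expec{T(G)}+2L+\sqrt d\right).
\]
\end{lemma}
\begin{proof}
For fixed $\xv\ne\zero$, let $F_{\xv}$ be the event that $G$ has a witness with
$\xv^T\xx\ge a$ and $\xv^TG^T\yy\le2T(G)$. Take $\vv=\xv/\norm{\xv}$ and
$\tau=a/\norm{\xv}$, and condition on $G'$. By Lemma~\ref{lem:slice},
$F_{\xv}$ implies the event of Lemma~\ref{lem:offset} with
\[
 \eta=\frac{\epsilon\norm{\xv}}{a},\qquad
 H(\gv)=\frac{2T(G'+\gv\vv^T)}{\norm{\xv}},\qquad
 \ell=\frac{2L}{\norm{\xv}}.
\]
Applying that lemma and averaging over $G'$, we find
\[
 \prob{F_{\xv}}\le\frac{12\epsilon}{a}\left(\expec{T(G)}+2L+\norm{\xv}\right).
\]
Now let $\xv$ be standard Gaussian and independent of $G$. A matrix with a tame
witness lies in $F_{\xv}$ with probability at least $p$. The lemma follows from
Fubini's theorem and $\expec{\norm{\xv}}\le\sqrt d$.
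\end{proof}

\begin{lemma}[Two ways to be tame]\label{lem:twoWays}
Let $(\xx,\yy)$ be a witness for $G$, let $\sv=G^T\yy$, and let $T\ge0$.
\begin{itemize}
\item[(a)] If $\norm{\sv}\le T$, the witness is $(1/2,1/4,T)$-tame.
\item[(b)] If $\sv\ne\zero$ and $\norm{\hat\sv-\xx}\ge1/4$, the witness is
 $(1/8,1/130,T)$-tame.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), $\prob{\xv^T\xx\ge1/2}>0.3$ and $\prob{\xv^T\sv>2T}<0.03$.

In case (b), the angle $\theta$ between $\xx$ and $\sv$ lies in $[1/4,\pi]$.
The pair $(\xv^T\xx,\xv^T\hat\sv)$ is distributed as
$(\xi_1,\xi_1\cos\theta+\xi_2\sin\theta)$, with $\xi_1$ and $\xi_2$ independent
$N(0,1)$ variables. With probability at least $0.0489\cdot0.158>1/130$, we have
$1/8\le\xi_1\le1/4$ and $\xi_2\le-1$. In that case
\[
 \xi_1\cos\theta+\xi_2\sin\theta\le\tfrac14\max(\cos\theta,0)-\sin\theta\le0,
\]
since $\tan\theta\ge1/4$ on $[1/4,\pi/2)$.
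\end{proof}

\section{Linear Programs}\label{sec:lp}

In this section we prove Lemma~\ref{lem:tube}(a). We show that $\yy$ can be
taken sparse, and then bound $G^T\yy$ for all sparse unit vectors at once.

\begin{lemma}[Certificates can be made sparse]\label{lem:sparse}
If $\KK$ is a sign cone, every $A_0\in\Sigma(\PP,\KK)$ is certified by a pair
$(\xx,\yy)$ in which $\yy$ has at most $d+1$ non-zero entries.
\end{lemma}
\begin{proof}
Let $(\xx,\yy)$ certify $A_0$. The point $A_0^T\yy/\norm{\yy}_1\in\R^d$ is a
convex combination of the vectors $\mathrm{sign}(y_i)A_0^T\ee_i$ with
$y_i\ne0$. By Carath\'eodory's theorem, $d+1$ of these suffice. So
$A_0^T\yy'=A_0^T\yy/\norm{\yy}_1$ for some $\yy'$ with $\norm{\yy'}_1=1$ that
has at most $d+1$ non-zero entries, each with the same sign as in $\yy$. As
$\KK^\circ$ is a sign cone, it contains $\yy'$. Hence $(\xx,\yy'/\norm{\yy'})$
certifies $A_0$.
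\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}(a)]
Let $k=\min(n,d+1)$, so that $d\le k\le2d$, and write $\lambda=\lambda(n,d)$.
Let $T(G)$ be the largest operator norm of a submatrix formed by $k$ rows of
$G$. This function is $1$-Lipschitz. There are at most $(en/k)^k$ such
submatrices, so Facts~\ref{fact:max} and~\ref{fact:sing} give
\[
 \expec{T(G)}\le\sqrt k+\sqrt d+\sqrt{2k\ln(en/k)}
   \le(\sqrt2+1)\sqrt d+2\lambda\le4.5\lambda.
\]
If $\dist(A,\Sigma(\PP,\KK))\le\epsilon$, Lemmas~\ref{lem:sparse}
and~\ref{lem:witness} provide a witness with $\norm{G^T\yy}\le T(G)$. By
Lemmas~\ref{lem:twoWays}(a) and~\ref{lem:tame}, this has probability at most
$96\epsilon(4.5\lambda+2+\sqrt d)\le720\lambda\epsilon$.
\end{proof}

\section{Arbitrary Cones}\label{sec:cones}

For a general cone there is no sparsity, and the bound
$\norm{G^T\yy}\le\norm{G}$ would give only $O(\epsilon\sqrt n)$. The main lemma
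of this section says that a long $G^T\yy$ has a predictable direction.

\begin{lemma}[Long implies aligned]\label{lem:aligned}
There are a unit vector $\uu_0$, not depending on $G$, and a non-negative
$14$-Lipschitz function $T$ with $\expec{T(G)}\le35\sqrt d+14$, that have the
following property. For every $G$ and every witness $(\xx,\yy)$ for $G$, the
vector $\sv=G^T\yy$ satisfies
\[
 \norm{\sv}\le T(G)\qquad\text{or}\qquad\norm{\hat\sv-\uu_0}<3/4.
\]
\end{lemma}

We take $\uu_0$ to be the direction near which the system is, on average,
closest to solvable. We then test \eqref{eqn:w2} on an approximate solution for
a rotated copy of $G$.

\begin{proof}
We may assume $\PP\ne\{\zero\}$, as otherwise there are no witnesses. By the
usual volume argument, there is a set $U$ of at most $17^d$ unit vectors such
that every unit vector in $\R^d$ is within $1/8$ of one of them. For
$\uu\in U$, let
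\[
 Z_{\uu}=\{(\zz,\ww)\in\ZZ:\ \norm{\zz}=1,\ \norm{\zz-\uu}\le1/8\}.
\]
The set $U'$ of those $\uu$ with $Z_{\uu}\neq\emptyset$ is non-empty. For
$\uu\in U'$, define
\[
 r_{\uu}(G)=\min_{(\zz,\ww)\in Z_{\uu}}\norm{\ww-G\zz}
 \qquad\text{and}\qquad \mu_{\uu}=\expec{r_{\uu}(G)}.
\]
Each $r_{\uu}$ is $1$-Lipschitz. Let $\uu_0\in U'$ minimize $\mu_{\uu}$. For
each $\uu\in U$, fix an orthogonal matrix $O_{\uu}$ with $O_{\uu}\uu_0=\uu$,
taking $O_{\uu_0}=I$. Set
\[
 W(G)=\max_{\uu\in U'}\bigl(\mu_{\uu}-r_{\uu}(G)\bigr)
     +\max_{\uu\in U}\bigl(r_{\uu_0}(GO_{\uu})-\mu_{\uu_0}\bigr).
\]
Choosing $\uu=\uu_0$ in both maxima shows that $W\ge0$. As $GO_{\uu}$ is
standard Gaussian, every term in either maximum is a $1$-Lipschitz function of
$G$ with mean zero. So $W$ is $2$-Lipschitz, and Fact~\ref{fact:max} gives
$\expec{W(G)}\le2\sqrt{2d\ln17}\le5\sqrt d$. The function $T=7(W+2\epsilon)$
therefore has the stated Lipschitz constant and expectation.

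Let $(\xx,\yy)$ be a witness with $\sv\ne\zero$ and
$\norm{\hat\sv-\uu_0}\ge3/4$. We must show that $\norm{\sv}\le T(G)$. Choose
$\uu_1,\uu_2\in U$ within $1/8$ of $\xx$ and $\hat\sv$ respectively, and write
$O=O_{\uu_2}$. By \eqref{eqn:w1}, $\uu_1\in U'$ and
$r_{\uu_1}(G)\le\epsilon$. Since $\mu_{\uu_1}\ge\mu_{\uu_0}$,
\[
 W(G)\ge(\mu_{\uu_1}-\epsilon)+(r_{\uu_0}(GO)-\mu_{\uu_0})
     \ge r_{\uu_0}(GO)-\epsilon.
\]
So some $(\zz,\ww)\in Z_{\uu_0}$ satisfies $\norm{\ww-GO\zz}\le W(G)+\epsilon$.
Applying \eqref{eqn:w2} to this pair yields
\begin{equation}\label{eqn:rotate}
 \sv^T(O\zz-\zz)=\yy^T(GO\zz-\ww)+\yy^T(\ww-G\zz)\le W(G)+2\epsilon.
\end{equation}
On the other hand,
\[
 \norm{\hat\sv-O\zz}\le\norm{\hat\sv-\uu_2}+\norm{\uu_0-\zz}\le\tfrac14
 \qquad\text{and}\qquad
 \norm{\hat\sv-\zz}\ge\tfrac34-\tfrac18=\tfrac58.
\]
As $\zz$ and $O\zz$ are unit vectors,
\[
 \hat\sv^T(O\zz-\zz)
  =\tfrac12\left(\norm{\hat\sv-\zz}^2-\norm{\hat\sv-O\zz}^2\right)
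  \ge\tfrac{21}{128}>\tfrac17.
\]
Together with \eqref{eqn:rotate}, this gives $\norm{\sv}\le T(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tube}(b)]
By Lemma~\ref{lem:witness}, it suffices to bound the probability that $G$ has a
witness. Take $\uu_0$ and $T$ from Lemma~\ref{lem:aligned}.

First consider witnesses with $\uu_0^T\xx\ge1/2$. Apply Lemma~\ref{lem:slice}
with $\vv=\uu_0$ and $\tau=1/2$, and condition on $G'$. If such a witness
exists, then $\gv$ is within $2\epsilon$ of the boundary of a fixed convex set.
By Fact~\ref{fact:ball}, this has probability at most $16\epsilon n^{1/4}$.

Any other witness has $\norm{\xx-\uu_0}>1$. By Lemma~\ref{lem:aligned}, it
satisfies $\norm{\sv}\le T(G)$ or $\norm{\hat\sv-\xx}\ge1/4$. In both cases,
Lemma~\ref{lem:twoWays} shows that it is $(1/8,1/130,T(G))$-tame. By
Lemma~\ref{lem:tame}, such a witness exists with probability at most
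\[
 12\cdot8\cdot130\,\epsilon\left(35\sqrt d+14+28+\sqrt d\right)
   \le10^6\epsilon\sqrt d.
\]
The two bounds sum to at most $10^6\kappa(n,d)\epsilon$.
\end{proof}

\section{Combining the Primal and Dual Bounds}\label{sec:combine}

To deduce Theorem~\ref{thm:main}, we must place the ill-posed inputs in sets of
the form $\Sigma(\PP,\KK)$, and account for the numerator of the condition
number.

\begin{lemma}[Ill-posed implies doubly feasible]\label{lem:boundary}
Let $\mathcal F$ be a set of matrices such that
\[
 \{B:\ B\xx\in\ri\KK\text{ for some }\xx\in\ri\PP\}\subseteq\mathcal F
 \subseteq\{B:\ B\xx\in\KK\text{ for some non-zero }\xx\in\PP\}.
\]
Then the boundary of $\mathcal F$ is contained in $\Sigma(\PP,\KK)$.
\end{lemma}
\begin{proof}
Let $B$ be a boundary point. The set on the right is closed, by compactness of
the unit sphere, and so it supplies the vector $\xx$ of
Definition~\ref{def:sigma}. Take $B_j\notin\mathcal F$ converging to $B$. The
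non-empty convex set $\ri\KK-B_j\ri\PP$ misses the origin. So there is a unit
vector $\yy_j$ with $\yy_j^T(\kk-B_j\zz)\le0$ for all $\kk\in\ri\KK$ and
$\zz\in\ri\PP$. A limit point $\yy$ of the $\yy_j$ satisfies
$\yy^T(\kk-B\zz)\le0$ for all $\kk\in\KK$ and $\zz\in\PP$. Taking $\zz=\zero$,
and then $\kk=\zero$, gives $\yy\in\KK^\circ$ and $-B^T\yy\in\PP^\circ$.
\end{proof}

\begin{lemma}[The numerator costs only a constant]\label{lem:norm}
Let $\bar B$ be a matrix with $N$ entries and $\fnorm{\bar B}\le1$, and let $G$
be standard Gaussian. Suppose that a non-negative measurable function $\rho$
satisfies $\prob{\rho(\bar B+\sigma G)\le\epsilon}\le\alpha\epsilon/\sigma$ for
all $\epsilon,\sigma>0$. Then, for $\sigma\le\sqrt{2/N}$, $B=\bar B+\sigma G$
and $t>0$,
\[
 \prob{\fnorm{B}\ge t\rho(B)}\le\frac{8\alpha}{\sigma t}.
\]
\end{lemma}
\begin{proof}
For each integer $j\ge0$, let $S_j$ be the event that
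$2j\sqrt N\le\fnorm{G}<2(j+1)\sqrt N$. On $S_j$ we have
$\fnorm{B}\le1+2\sqrt2(j+1)\le4(j+1)$. We claim that
\[
 \prob{S_j\text{ and }\rho(B)\le4(j+1)/t}
   \le\frac{4\alpha}{\sigma t}(j+1)e^{-j^2}.
\]
For $j=0$ this follows from the hypothesis. For $j\ge1$, the ratio of the
density of $G$ to that of $\sqrt2\,G$ is, on $S_j$, at most
$(\sqrt2e^{-j^2})^N\le\sqrt2e^{-j^2}$. The claim then follows from the
hypothesis with $\sqrt2\sigma$ in place of $\sigma$. Finally,
$\sum_{j\ge0}(j+1)e^{-j^2}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We homogenize, as in~\cite{Pena,DST}. Each feasibility problem is encoded by a
matrix $B$ and a pair of cones:
\[
\begin{array}{lll}
 \text{primal of \eqref{eqn:conic}:} & B=[-A,\ \bb], & (\PP\times\R_+,\ \KK);\\
 \text{dual of \eqref{eqn:conic}:} & B=[A^T,\ -\cc], &
    (\KK^*\times\R_+,\ \PP^*);\\
 \text{primal of \eqref{eqn:homog}:} & B=-A, & (\R^d,\ \KK);\\
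 \text{dual of \eqref{eqn:homog}:} & B=A^T, & (\KK^*,\ \{\zero\}).
\end{array}
\]
In each line the set of feasible $B$ satisfies the hypothesis of
Lemma~\ref{lem:boundary}. In the first two, this is because the last coordinate
is positive on the relative interior of the first cone. In the last two, it is
because $\KK$ is not a subspace, so that $\zero$ lies in neither $\ri\KK$ nor
$\ri\KK^*$. Since the Frobenius norm dominates the operator norm, $\rho_P$ and
$\rho_D$ are at least the distance from the relevant $B$ to the relevant set
$\Sigma$.

Each $B$ has at most $2nd$ entries. The functions $\kappa$ and $\lambda$ are
symmetric and non-decreasing in each argument, and they grow by a factor of at
most $\sqrt2$ when both arguments double. So, by Lemma~\ref{lem:tube}, we may
apply Lemma~\ref{lem:norm} to $\rho_P$ and $\rho_D$ with
$\alpha=10^6\sqrt2\,\kappa(n,d)$. For a linear program all the cones above are
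sign cones, and we may also take $\alpha=720\sqrt2\,\lambda(n,d)$. A union
bound over the primal and the dual gives
\[
 \prob{C\ge t}\le\frac{16\alpha}{\sigma t}\le\frac{\Lambda}{\sigma t},
\]
which is the first inequality. As $\Lambda/\sigma\ge1$, the second follows from
\[
 \expec{\ln C}\le\int_0^\infty\min\left(1,\frac{\Lambda}{\sigma}e^{-r}\right)dr
   =\ln\frac{\Lambda}{\sigma}+1.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. In every example $\bar\cc=\zero$, and we
use only the inequality $C\ge\fnorm{A,\bb}/\rho_P(A,\bb)$.

\subsection{Both terms of the conic bound are needed}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
By exchanging the primal and the dual, we may assume $n\ge d$.

Let $\PP=\R^d$, $\KK=\{0\}^d\times\R^{n-d}$, $\bar A=0$ and $\bar\bb=\ee_1$.
The primal constraints form a square linear system, whose matrix $A_1$ consists
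of the first $d$ rows of $A$. Every pair with singular $A_1$ is ill-posed, so
$\rho_P$ is at most the least singular value of $A_1$. By
Fact~\ref{fact:sing}, this value is at most $c_0\sigma/\sqrt d$ with
probability at least $1/2$. Independently, $b_1\ge1$ with probability $1/2$.
Hence $\prob{C\ge\sqrt d/(c_0\sigma)}\ge1/4$, and $\Gamma\ge\sqrt d/(4c_0)$.

It remains to find cones with $\Gamma=\Omega(n^{1/4})$ for large $n$. Take
$\QQ\subseteq\R^{n-1}$ and $\eta$ from Fact~\ref{fact:nazarov}, and let
\[
 \PP=\{\zero\},\qquad \KK=\{t(\sigma\qq,1):\ t\ge0,\ \qq\in\QQ\},\qquad
 \bar A=0,\qquad\bar\bb=\ee_n.
\]
The primal is feasible exactly when $\bb\in\KK$. Write
$\bb=(\sigma\gv,1+\sigma g_0)$. If $1+\sigma g_0>0$, then $\bb\in\KK$ if and
only if $\gv\in(1+\sigma g_0)\QQ$. Fix $(\gv,g_0)$ with
$0<\dist(\gv,\QQ)<\eta$. For all small $\sigma$, we have $\norm{\bb}\ge1/2$ and
$0<\dist(\bb,\KK)<\sigma\eta$, and so $C\ge1/(2\sigma\eta)$. By Fatou's lemma,
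for some $\sigma$ this last event has probability at least
$c_1\eta(n-1)^{1/4}/2$. The corresponding cones have
$\Gamma\ge c_1(n-1)^{1/4}/4$.
\end{proof}

\subsection{Canonical forms, many constraints}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Define $h$ by $\int_h^\infty\varphi=1/n$. As $n\ge7$, we have $h\ge1$, and
$h=\Theta(\sqrt{\ln n})$. Let every entry of $\bar A$ be $1/(2\sqrt{nd})$ and
every entry of $\bar\bb$ be $\sigma h$, and let $\sigma\to0$. With probability
tending to $1$, all entries of $A$ are positive and $\fnorm{A}\ge1/4$. For such
$A$, the system $A\xx\le\bb$, $\xx\ge\zero$ is feasible exactly when
$\bb\ge\zero$, and then $\rho_P\le\min_ib_i$.

We have $\prob{\bb\ge\zero}=(1-1/n)^n\ge1/4$. Also,
\[
 \prob{b_i\le\sigma/h}=\int_h^\infty\varphi(t)\,e^{t/h-1/(2h^2)}\,dt
   \ge\frac{\sqrt e}{n},
\]
and so $\prob{\min_ib_i>\sigma/h}\le\exp(-\sqrt e)<1/5$. Thus $C\ge h/(4\sigma)$
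with probability at least $1/20-o(1)$, and $\Gamma\ge h/80$.
\end{proof}

\subsection{Canonical forms, many variables}

The last example encodes shortest paths in a hierarchical graph, of the kind
used by Derrida and Griffiths~\cite{DG} to study directed polymers. Fix an
integer $k$. Let $D_0$ be a single arc from a source to a sink. Form $D_{j+1}$
by joining two chains in parallel, each made of $k$ copies of $D_j$ in series.
Then $D_j$ has $(2k)^j$ arcs, and each of its source-sink paths has $k^j$ arcs.
Let $X_j$ be the length of a shortest such path when the arc lengths are
independent $N(0,1)$ variables.

\begin{lemma}[The shortest path fluctuates little]\label{lem:path}
There is an absolute constant $k\ge2$ for which $\mathrm{Var}(X_j)\le(3k/4)^j$
for all $j$.
\end{lemma}
\begin{proof}
Call a non-constant random variable \emph{good} if its fourth central moment is
at most $512$ times its squared variance. Let $S$ and $S'$ be independent sums
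of $k\ge512$ independent copies of a good variable, normalized to have mean $0$
and variance $1$. Then $\expec{S^4}\le3+512/k\le4$. By the Berry--Esseen
theorem and this moment bound, $\mathrm{Var}(\min(S,S'))$ tends to its Gaussian
value $1-1/\pi$ as $k\to\infty$, uniformly over good variables. Fix $k$ so that
this variance always lies in $[1/2,3/4]$.

The fourth central moment of $\min(S,S')$ is at most
$16\,\expec{S^4+S'^4}\le128$, so $\min(S,S')$ is again good. Now $X_0$ is good,
and $X_{j+1}$ is the minimum of two independent sums of $k$ copies of $X_j$. By
induction every $X_j$ is good, and
$\mathrm{Var}(X_{j+1})\le(3k/4)\mathrm{Var}(X_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Add to $D_j$ a return arc from the sink to the source. Give each vertex $u$ a
variable $x_u$, except that the source has the constant $0$. For each arc
$u\to v$, impose the constraint $x_v-x_u\le\ell_{uv}$. There are
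$n=(2k)^j+1$ constraints and $d<n$ variables. Let $\bar A$ be the constraint
matrix, scaled to have Frobenius norm $1/2$. The system $\bar A\xx\le\lv$ is
strictly feasible if every directed cycle has positive length under $\lv$, and
infeasible if some cycle has negative length. As the graph is strongly
connected, $\bar A\xx\le\zero$ implies $\xx=\zero$.

Put $\Delta=2(3k/4)^{j/2}$. Let $\bb=\sigma\lv$, where the entries of $\lv$ are
independent Gaussians of variance $1$, with mean $\Delta-\expec{X_j}$ on the
return arc and mean $0$ elsewhere. Let $A=\bar A+\sigma G$. For small $\sigma$,
this defines a $\sigma$-smoothed input. Every directed cycle consists of the
return arc and a source-sink path. So the least cycle length has mean $\Delta$
and, by Lemma~\ref{lem:path}, variance at most $\Delta^2/2$. By Chebyshev's
inequality, it lies in $(0,2\Delta)$ with probability at least $1/2$.

Fix such an $\lv$, and fix $G$. Obtain $\lv'$ by subtracting $2\Delta/k^j$ from
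each arc of a shortest source-sink path. Then
\[
 \norm{\lv-\lv'}=4(3/4)^{j/2},
\]
the system $\bar A\xx\le\lv$ is strictly feasible, and $\bar A\xx\le\lv'$ is
infeasible. Both properties persist for all matrices close enough to $\bar A$.
For the second, suppose that $A_i\xx_i\le\lv'$ with $A_i\to\bar A$. A bounded
subsequence of the $\xx_i$ would yield a solution of $\bar A\xx\le\lv'$, and
$\norm{\xx_i}\to\infty$ would yield a unit vector with $\bar A\xx\le\zero$.

Scaling the right-hand side by $\sigma$ does not affect feasibility. So, for
all small $\sigma$, we have $\rho_P\le4\sigma(3/4)^{j/2}$ and
$\fnorm{A}\ge1/4$. Fatou's lemma now gives $\Gamma\ge(4/3)^{j/2}/32$. This is
$\Omega(n^\gamma)$ for $\gamma=\ln(4/3)/(2\ln(2k))$.
\end{proof}

\section{Open Problems and Conclusion}\label{sec:open}

For general cones, the smoothed condition number has two sources. Nearly
singular linear equations contribute $\sqrt m$, and the Gaussian perimeter of a
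convex set contributes $M^{1/4}$. Theorem~\ref{thm:main} shows that no conic
program is worse than their sum by more than a constant factor.

Our example for $\sqrt m$ uses both equality constraints and free variables,
which none of the four canonical forms does. For these forms with $n$
polynomial in $d$, we only know that the best exponent of $d$ is at most $1/2$.
We ask whether it is smaller. We also ask for the exact order for general
linear programs when $m$ grows and $M$ is much larger than $m^2$.

Finally, our proofs use the rotational invariance of the noise. They do not
address the question, raised in~\cite{DST}, of perturbations that are
conditioned to preserve feasibility or infeasibility.

\appendix
\section{Gaussian random variables}

The following known results are used above. The first combines Gaussian
concentration with the maximal inequality for sub-Gaussian variables.

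\begin{fact}[Maximum of Lipschitz functions~\cite{BLM}]\label{fact:max}
If $f_1,\ldots,f_N$ are $1$-Lipschitz functions of a standard Gaussian vector
or matrix, then $\expec{\max_i(f_i-\expec{f_i})}\le\sqrt{2\ln N}$.
\end{fact}

\begin{fact}[Extreme singular values~\cite{DS,Edelman}]\label{fact:sing}
A standard Gaussian $k$-by-$d$ matrix has expected operator norm at most
$\sqrt k+\sqrt d$. If $s_d$ is the least singular value of a standard Gaussian
$d$-by-$d$ matrix, then $\sqrt d\,s_d$ converges in distribution. In
particular, there is an absolute constant $c_0$ such that
$\prob{s_d\le c_0/\sqrt d}\ge1/2$ for all $d$.
\end{fact}

Ball~\cite{Ball} proved that convex sets in $\R^n$ have Gaussian perimeter at
most $4n^{1/4}$. Integrating over the inner and outer parallel sets, as
in~\cite{DST}, gives the next fact.

\begin{fact}[Convex boundaries are thin]\label{fact:ball}
For every convex $\QQ\subseteq\R^n$ and $\eta>0$, a standard Gaussian vector
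lies within distance $\eta$ of the boundary of $\QQ$ with probability at most
$8\eta n^{1/4}$.
\end{fact}

Nazarov~\cite{Nazarov} constructed convex bodies with Gaussian perimeter of
order $n^{1/4}$. By the definition of the perimeter as a limit, this gives the
last fact.

\begin{fact}[Ball's bound is attained]\label{fact:nazarov}
There is an absolute constant $c_1>0$ such that, for every large $n$, some
compact convex $\QQ\subseteq\R^n$ and some $\eta>0$ satisfy
$\prob{0<\dist(\gv,\QQ)<\eta}\ge c_1\eta n^{1/4}$, where $\gv$ is standard
Gaussian.
\end{fact}

\end{document}
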